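\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\id}{id}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\Sy}{{\mathscr S}}
\newcommand{\SF}{{\mathscr S}_F}
\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\I}{{\mathscr I}}
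\newcommand{\M}{{\mathscr M}}
\newcommand{\PP}{{\mathscr P}}
\newcommand{\Q}{{\mathscr Q}}

\title{Maximal clones with finite support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any infinite set and $F\subseteq X$ finite. We list all maximal clones on $X$ which are invariant under the permutations fixing $F$ pointwise and which omit some unary function. For empty $F$ and regular $|X|$ this is a theorem of L.~Heindorf and M.~Pinsker. In general there are five types of such clones, two of which come from I.~Rosenberg's list for finite sets. On a countable set we obtain all maximal clones having fewer than $2^{\aleph_0}$ conjugates. The condition on unary functions can be dropped if $|X|$ is countable, weakly compact, or a singular strong limit.
\end{abstract}

\section{Background and the results}

\subsection{Clones containing the permutations}

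Let $X$ be a set of infinite cardinality $\kappa$. Write $\OO$ for the set of finitary operations on $X$, $\Oo$ for the unary ones, and $\Sy$ for the permutations. A \emph{clone} is a composition-closed subset of $\OO$ containing the projections, and it is \emph{maximal} iff $\OO$ is the only clone strictly above it. A set is \emph{large} iff it has size $\kappa$, and \emph{small} iff it has smaller size. The words \emph{co-large} and \emph{co-small} refer to the complement in $X$. For a relation $\rho$ on $X$ of finite or infinite arity, $\pol(\rho)$ is the clone of those operations which \emph{preserve} $\rho$, that is, which map members of $\rho$ into $\rho$ when applied coordinatewise. Subsets of $\Oo$ count as relations indexed by $X$.

Our starting point is the following theorem, due to L.~Heindorf \cite{Hei} for countable $X$ and to M.~Pinsker \cite[Chapter~3]{Pin} for uncountable $X$.

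\begin{thm}[L.~Heindorf, M.~Pinsker]\label{THM:old}
For regular $\kappa$, a clone containing $\Sy$ but not $\Oo$ is maximal iff it equals $\pol(\G)$ for one of the following sets $\G\subseteq\Oo$:
\begin{itemize}
\item $\A$, the functions with a small number of large fibres;
\item $\B$, the functions without large fibres;
\item $\E$, the functions with co-small range;
\item $\F$, the union of $\E$ and the constant functions;
\item $\G_\lambda$ for a cardinal $1\leq\lambda\leq\kappa$, the functions $g$ such that $|X\sm A|=\lambda$ implies $|X\sm g[A]|\geq\lambda$.
\end{itemize}
\end{thm}

Singular cardinals were left open in \cite{Pin}. Later M.~Pinsker \cite{PinC} showed that a maximal clone which is invariant under conjugation by $\Sy$ must contain $\Sy$. Smaller groups have been treated for semigroups: J.~East, J.~D.~Mitchell and Y.~P\'eresse \cite{EMP} found, among others, the maximal subsemigroups of $\Oo$ above the pointwise stabilizer of a finite set. We solve the corresponding problem for clones, on all infinite sets and assuming only invariance under conjugation.

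\subsection{Clones with finite support}

For $F\subseteq X$ let $\SF$ be the group of permutations fixing every element of $F$. The \emph{conjugate} of $f\in\OO$ by $\pi\in\Sy$ is $\pi\inv(f(\pi(x_1),\ldots,\pi(x_n)))$. A clone is \emph{supported by $F$} iff it is closed under conjugation by $\SF$. Clearly, every clone containing $\SF$ has this property.

From now on $F$ is finite and $Y=X\sm F$. Collapsing $Y$ to one point gives a finite set $X/Y$ and a quotient map $\varphi:X\to X/Y$. We need four kinds of invariants.

An $h$-ary relation is \emph{totally reflexive} iff it contains all tuples with a repeated entry, and \emph{totally symmetric} iff it is closed under permuting the coordinates. A relation with both properties is \emph{central} iff it is not full but contains all tuples with first entry $c$, for some element $c$. For $h\geq 3$, a relation is \emph{regular} iff there is a surjection $(\psi_1,\ldots,\psi_m)$ from the base set onto $\{1,\ldots,h\}^m$, $m\geq1$, such that the relation consists of those $(x_1,\ldots,x_h)$ for which every tuple $(\psi_j(x_1),\ldots,\psi_j(x_h))$ has a repeated entry.

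For $\sigma\subseteq X^h$ define an infinitary relation by
$$
\sigma^*=\{(\bar a,g)\in X^h\times\Oo:\ \bar a\in\sigma\text{ or }g\text{ has small range}\}.
$$

For a downward closed family $\D$ of subsets of $X$, let $\pol(\D)$ be the clone of all $f$ such that $f[A_1\times\cdots\times A_n]\in\D$ whenever $A_1,\ldots,A_n\in\D$.

Finally, let $\theta$ be the cofinality of $\kappa$ and $\mu\in\{1,\theta,\kappa\}$. A function $g$ with values in $X$ is \emph{$\mu$-tame} iff there is $E\subseteq X$ with $|E|<\mu$ such that $g\inv[S]$ is small for all small $S\subseteq X\sm E$. Let $\A_\mu$ be the set of $\mu$-tame functions in $\Oo$. If $\kappa$ is regular, then $\A_1=\B$ and $\A_\theta=\A_\kappa=\A$.

\begin{thm}\label{THM:main}
Let $X$ be infinite and $F\subseteq X$ finite. Every maximal clone supported by $F$ contains $\SF$. The maximal clones supported by $F$ which do not contain $\Oo$ are exactly the following.
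\begin{enumerate}
\item[(1)] $\pol(\rho)$, where $\rho$ is $\SF$-invariant and is a nonempty proper subset of $X$, a nontrivial equivalence relation, a bounded partial order, or a binary central relation.
\item[(2)] $\pol(\varphi\inv[\tau])$, where $\tau$ is a central or regular relation of arity at least $3$ on $X/Y$.
\item[(3)] $\pol(\sigma^*)$, where either
  \begin{enumerate}
  \item[(a)] $\sigma$ is a nonempty subset of $F$, or
  \item[(b)] $\sigma\subsetneq X^h$, $h\geq1$, is totally reflexive and totally symmetric and contains $X^h\sm F^h$.
  \end{enumerate}
\item[(4)] $\pol(\D)$, where $\D$ is a downward closed $\SF$-invariant family which contains all co-large sets but not $X$.
\item[(5)] $\pol(\G)$, where $\G\in\{\A_1,\A_\theta,\A_\kappa,\E,\F\}$.
\end{enumerate}
\end{thm}

For $F=\emptyset$ the first three types do not occur, and the families in (4) are $\{A:|X\sm A|\geq\lambda\}$ for $1\leq\lambda\leq\kappa$. The corresponding clones have unary part $\G_\lambda$, so they equal $\pol(\G_\lambda)$ by maximality. Thus Theorem~\ref{THM:old} is a special case.

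\begin{cor}\label{COR:count}
If $\kappa=\aleph_\alpha$, then every finite $F$ supports exactly $\max(|\alpha|,\aleph_0)$ maximal clones which do not contain $\Oo$.
\end{cor}
\begin{proof}
All types but (4) contribute finitely many clones. A family $\D$ in (4) is determined by the finitely many cardinals $\min\{|Y\sm A|:A\in\D,\ A\cap F=\Gamma\}$, $\Gamma\subseteq F$. This gives the upper bound. Different families give different clones, since $A\in\D$ iff all unary functions with range in $A$ belong to $\pol(\D)$. So the $\Sy$-invariant families already give the lower bound.
\end{proof}

\subsection{Complete lists}

Every clone above $\Oo$ is supported by the empty set. Exactly two such clones are maximal if $\kappa$ is countable (G.~Gavrilov \cite{Gav}) or weakly compact (M.~Goldstern and S.~Shelah \cite{GS}). In the countable case this has the following consequence.

\begin{cor}\label{COR:index}
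For a maximal clone $\C$ on a countably infinite set, the following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ has fewer than $2^{\aleph_0}$ conjugates.
\item[(ii)] $\C$ contains $\SF$ for some finite $F$.
\item[(iii)] $\C$ is one of Gavrilov's two clones or appears in Theorem~\ref{THM:main} for some $F$.
\end{enumerate}
There are exactly $\aleph_0$ such clones.
\end{cor}
\begin{proof}
By \cite{DNT}, every subgroup of $\Sy$ of index less than $2^{\aleph_0}$ contains some $\SF$ with $F$ finite. Conversely, these groups have countable index. Apply this to the stabilizer of $\C$ under conjugation, and use Theorem~\ref{THM:main} and Corollary~\ref{COR:count}.
\end{proof}

The bound in (i) cannot be raised, as no clone on a countable set has more than $2^{\aleph_0}$ conjugates. Nor can we expect a similar list for infinite $F$. Distinct ultrafilters on $X$ induce distinct maximal clones \cite{GS}, and the $2^{2^{|F|}}$ ultrafilters containing $F$ induce clones containing $\SF$.

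On many regular cardinals there are $2^{2^\kappa}$ maximal clones above $\Oo$ \cite{GS}, which is why Theorem~\ref{THM:main} sets these clones aside. On singular strong limit cardinals, R.~Davies and I.~Rosenberg \cite{DR} constructed a clone of this kind, and the survey \cite{GP} asks how many there are on singular cardinals. We add

\begin{thm}\label{THM:limit}
If $\kappa$ is a singular strong limit cardinal, then exactly one maximal clone contains $\Oo$.
\end{thm}

The clone is described in Section~\ref{SEC:limit}. Hence all finitely supported maximal clones are known when $\kappa$ is countable, weakly compact, or a singular strong limit.

\subsection{Which of Rosenberg's relations survive?}

Types (1) and (2) should be compared with the situation on finite sets, which we shall also use in the proof.

\begin{thm}[I.~Rosenberg \cite{Ros70}]\label{THM:ros}
On a finite set with at least two elements, every proper clone lies in a maximal one. The maximal clones are exactly the $\pol(\tau)$, where $\tau$ is a bounded partial order, the graph of a permutation whose cycles all have the same prime length, the relation $x+y=z+u$ of an elementary abelian group, a nontrivial equivalence relation, a central relation, or a regular relation.
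\end{thm}

On infinite $X$, the second and third kinds are never $\SF$-invariant. It is less obvious that some invariant central relations disappear as well. For example, let $F=\{a,c\}$ and let $\rho$ consist of all triples except the enumerations of the sets $\{a,y,y'\}$ with distinct $y,y'\in Y$. Then $\rho$ is central, but $\pol(\rho)$ is not maximal by Lemma~\ref{LEM:TR}. For earlier examples of maximal clones on infinite sets, see \cite{Gav} and \cite{Ros74}. The unary parts of some clones of types (3) and (4) are among the maximal semigroups of \cite{EMP}.

\subsection{Notation}

The clone generated by $\HH\subseteq\OO$ is $\cl{\HH}$. We recall from \cite[Chapter~3]{Pin} that $\Oo$ and any binary injection generate $\OO$, and that every proper clone above $\Sy$ lies in a maximal one. In the first statement, injectivity on the square of a large set clearly suffices.

A function is \emph{generous} iff all its nonempty fibres are large, and $\I_0$ is the set of generous surjections in $\Oo$. By a \emph{moiety} we mean a large and co-large subset of $Y$; we fix a moiety $Z$. Every bijection between co-large subsets of $Y$ extends to an element of $\SF$. A function is \emph{neat} iff it is constant or maps into a moiety. Since $X$ is a finite union of singletons and moieties, the common domain of finitely many functions into $X$ splits into finitely many pieces on which all of them are neat.

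If $\kappa$ is singular, we fix regular cardinals $\kappa_j$, $j<\theta$, with supremum $\kappa$ and with $\kappa_j>\theta+\sum_{k<j}\kappa_k$. In this case only, a function on a large set is called a \emph{staircase} iff it takes exactly $\theta$ values and all its fibres are small. The restriction of a staircase to a large set is a staircase.

The relations preserved by a clone are closed under primitive positive (pp) definitions. On a finite set, every nonempty relation preserved by $\pol(\rho)$ is pp-definable from $\rho$ \cite{Gei}. A finitary relation is \emph{trivial} iff it is empty or defined by a possibly empty set of equalities between coordinates. No other finitary relation is preserved by $\OO$, because of

\begin{fact}\label{FAC:interp}
Let $\rho$ be a nonempty $h$-ary relation which forces no equality between two coordinates. Then every $h$-tuple $\bar b$ equals $f(r_1,\ldots,r_n)$ for some $r_i\in\rho$ and some operation $f$ all of whose values are entries of $\bar b$.
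\end{fact}

Indeed, it suffices to choose the $r_i$ so that any two coordinates are distinguished by one of them.

\section{The proof of Theorem \ref{THM:main}}

Propositions \ref{PROP:Z}, \ref{PROP:dense}, \ref{PROP:decode} and \ref{PROP:free} show in four stages that a maximal clone above $\SF$ which is missing from the list can imitate every unary function on every co-large set. Proposition~\ref{PROP:last} shows that such a clone contains $\Oo$. Proposition~\ref{PROP:complete} extends this to clones which are only supported by $F$, and Proposition~\ref{PROP:max} states that the listed clones are maximal.

All listed clones obviously contain $\SF$. None contains $\Oo$. In (1) and (2) the relation is not full but contains an injective tuple. In (3) some permutation moves a tuple $\bar a\in\sigma$ out of $\sigma$, and hence $(\bar a,\id)$ out of $\sigma^*$. In (4) a moiety can be mapped onto $X$, and in (5) we have $\id\in\G\neq\Oo$.

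\subsection{Three tools}

The first lemma adapts to arbitrary cardinals the wild sets of \cite{GS} and \cite[Chapter~2]{Pin}. If the variables of an operation $q$ are split into two sets $I$ and $J$, we write $q(u,v)$ with $u\in X^I$ and $v\in X^J$. The sets $\{u\}\times X^J$ are \emph{rows}, and the sets $X^I\times\{v\}$ are \emph{columns}.

\begin{lem}\label{LEM:q}
Let $\C$ be a maximal clone with $\Oo\nsubseteq\C$. Then there are $q\in\C$, a partition $I,J$ of its variables, and small sets $U\subseteq X^I$, $V\subseteq X^J$ such that $q[U\times X^J]$ and $q[X^I\times V]$ are large. If $\mu<\kappa$ or $\mu=\aleph_0$, then $q$ takes at least $\mu$ values on some row, and also on some column.
\end{lem}
\begin{proof}
Call a set $I$ of variables, with complement $-I$, \emph{wild} for $f$ iff $f[X^I\times S^{-I}]$ is large for some small $S\subseteq X$. Let $\PP$ consist of the operations for which no set is wild together with its complement. It contains $\Oo$ and the projections, but no binary injection.

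Let $f,g_1,\ldots,g_n\in\PP$, let $I$ be a set of variables of $t=f(g_1,\ldots,g_n)$, and put $I'=\{i:I\text{ is wild for }g_i\}$. If $I$ is wild for $t$ with witness $S$, then $I'$ is wild for $f$, because $g_i[X^I\times S^{-I}]$ is small for $i\notin I'$. For $i\in I'$ the set $-I$ is not wild for $g_i$. So in the same way, if $-I$ is wild for $t$, then $-I'$ is wild for $f$. Hence $t\in\PP$, and $\PP$ is a proper clone different from $\C$. Any $q\in\C\sm\PP$ is as required. The last statement holds because, for such $\mu$, a small union of sets of size less than $\mu$ is small.
\end{proof}

The letters $q,I,J,U,V$ keep this meaning throughout the section.

\begin{lem}\label{LEM:thin}
Let $\gamma,g_1,\ldots,g_n\in\Oo$, where $\gamma$ has large range, and let $\aleph_0\leq\lambda\leq\kappa$. There is a set $T\subseteq X$ of size $\lambda$ which $\gamma$ maps injectively into a moiety and such that for each $i$, either $|g_i[T]|<\lambda$, or $g_i$ has large range and maps $T$ injectively into a moiety.
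\end{lem}
\begin{proof}
Start with a large set on which $\gamma$ is injective. If $\lambda<\kappa$, then the $g_i$ of small range divide it into a small number of classes, and we keep $\lambda$ elements of one class. In any case each $g_i$ of small range now takes fewer than $\lambda$ values. Retaining size $\lambda$, shrink the set until every other $g_i$ is injective or takes fewer than $\lambda$ values, and then until all functions are neat.
\end{proof}

For regular $\kappa$, part (b) of the next lemma is a variant of a lemma used in the proofs of Theorem~\ref{THM:old}.

\begin{lem}\label{LEM:canon}
Let $\gamma,\beta_1,\ldots,\beta_n$ map a large set $T$ into $X$.
\begin{enumerate}
\item[(a)] There is a large $T'\subseteq T$ on which each $\beta_i$ is constant, injective, or a staircase.
\item[(b)] If all $\beta_i$ are $\kappa$-tame and $\gamma$ is not, then we can also demand that $\gamma\rest T'$ is not $\kappa$-tame.
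\item[(c)] For singular $\kappa$, the function $\gamma$ fails to be $\theta$-tame iff it is a staircase on some large set.
\end{enumerate}
\end{lem}
\begin{proof}
Consider first functions on a set of regular size $\nu$, and call such a function \emph{fat} iff it has $\nu$ fibres of size $\nu$. There is a subset of size $\nu$ on which each $\beta_i$ is constant or injective. We claim that if $\gamma$ is fat and no $\beta_i$ is, then $\gamma$ can be kept fat.

It suffices to treat one function $\beta$ at a time. Let $E$ be the set of values whose $\beta$-fibre has size $\nu$, so that $|E|<\nu$. For every fibre $P$ of $\gamma$ of size $\nu$, either $|\beta[P]|=\nu$ or $|P\cap\beta\inv[b]|=\nu$ for some $b\in E$. If the latter holds for $\nu$ fibres, then one $b$ works for $\nu$ fibres, and we restrict to $\beta\inv[b]$. Otherwise list the fibres of the former kind in a sequence of length $\nu$, each $\nu$ times, and pick from each term a point with a new $\beta$-value. This proves the claim. For regular $\kappa$ it gives (a) and (b), as fat then means not $\kappa$-tame.

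Let $\kappa$ be singular. Outside its exceptional set, the fibres of a $\kappa$-tame function have sizes bounded below $\kappa$, since otherwise $\theta$ of them would have large union. So for all sufficiently large $j$ it is fat on no set of size $\kappa_j$. A function which is not $\kappa$-tame has $\kappa$ fibres of size at least $\lambda$ for every $\lambda<\kappa$, so it is fat on some set of size $\kappa_j$. Thus for all sufficiently large $j$ there is $T_j\subseteq T$ of size $\kappa_j$ on which each $\beta_i$ is constant or injective and on which, in case (b), $\gamma$ is fat.

Pass to a cofinal set of indices along which each $\beta_i$ is always injective, or always constant with the same value, or always constant with pairwise distinct values. Delete from $T_j$ the points of the earlier sets, and the points where one of the injective $\beta_i$ repeats a value taken on an earlier set. Fewer than $\kappa_j$ points are lost, and the union $T'$ of what remains satisfies (a). In case (b), given a small $E$, for all sufficiently large $j$ some value outside $E$ is taken at least $\kappa_j$ times by $\gamma\rest T'$. These at most $\theta$ values have large preimage, so $\gamma\rest T'$ is not $\kappa$-tame.

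For (c), if $\gamma$ is not $\theta$-tame, then we can recursively pick distinct fibres of size at least $\kappa_j$, $j<\theta$, and keep $\kappa_j$ points of the $j$-th one. Conversely, removing fewer than $\theta$ fibres from a staircase leaves a large set with small image.
\end{proof}

\subsection{Functions on a moiety}\label{SEC:start}

From here to the end of Section~\ref{SEC:free}, $\C$ is a maximal clone which contains $\SF$ but not $\Oo$, and $\M$ is its unary part. Except in Lemma~\ref{LEM:TR}, we also assume that \emph{$\C$ is not listed in Theorem~\ref{THM:main}}. It is then contained in none of the listed clones. Set
$$
R=\{g\rest Z:g\in\M\}\qquad\text{and}\qquad\D_\C=\{A\subseteq X:A^Z\subseteq R\}.
$$
The relation $R$ is preserved by $\C$. If $r\in R$, then $\pi\circ r\circ\iota\in R$ for all $\pi\in\SF$ and all injections $\iota:Z\to Z$, and $r\circ r'\in R$ for all $r'\in R\cap Z^Z$. In particular, $R$ contains all injections of $Z$ into a moiety. The family $\D_\C$ is downward closed. Any map into $f[A_1\times\cdots\times A_n]$ lifts to a map into $A_1\times\cdots\times A_n$, so $\C\subseteq\pol(\D_\C)$, and $\D_\C$ is $\SF$-invariant.

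\begin{prop}\label{PROP:Z}
All co-large subsets of $Y$ belong to $\D_\C$.
\end{prop}
\begin{proof}
We have to show $Z^Z\subseteq R$. For each $\mu\in\{1,\theta,\kappa\}$ there are $f\in\C$ and $\beta_1,\ldots,\beta_n\in\A_\mu$ with $\gamma=f(\beta_1,\ldots,\beta_n)\notin\A_\mu$. A function which is $\mu$-tame on each of finitely many pieces is $\mu$-tame. So there is a large set $T$ on which all these functions are neat and $\gamma$ is not $\mu$-tame. We shall shrink $T$ and then identify it with $Z$ by a bijection. If all $\beta_i$ then belong to $R$, so does $\gamma$.

\emph{Step 1: $R$ contains all constants.} Take $\mu=1$. Shrink $T$ so that $\gamma$ has small range, and apply Lemma~\ref{LEM:canon}(a) to $\gamma$ and the $\beta_i$. Being $1$-tame, the $\beta_i$ become injective. So $\gamma\in R$, and $\gamma$ is constant or a staircase with values in $Y$. In the second case some $\pi\in\SF$ maps the range of $\gamma$ into one of its fibres, and $\gamma\circ\pi\circ\gamma\in R$ is constant. Hence the values of the constants in $R$ form a nonempty set preserved by $\C$. This set is $X$, since $\C$ is not of type (1).

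\emph{Step 2: For singular $\kappa$, $R$ contains all staircases $w:Z\to Y$.} Take $\mu=\theta$. By Lemma~\ref{LEM:canon}(a),(c) we can make $\gamma$ a staircase and each $\beta_i$ constant or injective. So $\gamma\in R$. For every $\lambda<\kappa$ it has $\theta$ fibres of size above $\lambda$. Therefore the fibres of $w$ embed into distinct fibres of $\gamma$, and $w$ has the form $\pi\circ\gamma\circ\iota$.

\emph{Step 3.} Take $\mu=\kappa$. Lemma~\ref{LEM:canon}(b) and the previous steps give $\gamma\in R$ which maps into a moiety and is not $\kappa$-tame. If $\kappa$ is regular, then $\gamma$ has $\kappa$ large fibres, and every $w\in Z^Z$ has the form $\pi\circ\gamma\circ\iota$. If $\kappa$ is singular, then $\gamma$ has $\kappa$ fibres of size at least $\lambda$ for every $\lambda<\kappa$, so this is true of all $w\in Z^Z$ with small fibres. But any $w\in Z^Z$ is a composite of two such functions. Indeed, take $j:Z\to\theta$ with small fibres, identify $Z\times\theta$ with $Z$, and compose $x\mapsto(w(x),j(x))$ with the first projection.
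\end{proof}

\subsection{Finitary relations}

A relation preserved by $\C$ will be called \emph{invariant}. Since $\SF\subseteq\C$, there are only finitely many invariant relations of each finite arity. By maximality, $\C=\pol(\rho)$ for every nontrivial one.

\begin{lem}\label{LEM:TR}
Suppose that $\rho\subsetneq X^h$ is invariant, totally reflexive and totally symmetric, where $h\geq3$. Then $\rho$ contains every tuple with two entries in $Y$, and $\C$ is of type (2).
\end{lem}
\begin{proof}
Call an $h$-element set \emph{bad} iff its enumerations lie outside $\rho$. By Fact~\ref{FAC:interp}, $\C$ omits some operation of finite range. Being maximal, it lies in no proper clone containing all such operations. Suppose that some bad set has at least two elements in $Y$. We derive a contradiction in each of three cases.

\emph{Case 1: $Y^h\subseteq\rho$.} Let $\D$ consist of the finite sets and of the sets which include no bad set with at least two elements in $Y$. Then $Y\in\D$ and $X\notin\D$. So $\pol(\D)$ is proper and contains all operations of finite range, and it suffices to show $\C\subseteq\pol(\D)$.

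Otherwise there are $f\in\C$ and $A_i\in\D$ such that $f[\prod A_i]$ is infinite and includes a bad set $\Gamma\cup\{y_1,\ldots,y_t\}$, where $\Gamma\subseteq F$, the $y_k\in Y$ are distinct, and $t\geq2$. Choose an infinite sequence $p_1,p_2,\ldots$ in $\prod A_i$ with distinct $f$-values in $Y$, each of whose coordinates is constant or injective with values in $Y$. The points $p_1,\ldots,p_t$ and preimages in $\prod A_i$ of the elements of $\Gamma$ form $h$ points with bad image. So their $i$-th coordinates form a bad set for some $i$. This coordinate of the sequence must be injective, whence $A_i\notin\D$, a contradiction.

In the other two cases all $h$-element subsets of $Y$ are bad. Let $A$ be the set of those $a\in F$ which do not form a bad set with $h-1$ elements of $Y$.

\emph{Case 2: $A\neq\emptyset$.} The proper clone $\pol(A^*)$ contains all operations of finite range, so it suffices to show that $\C$ preserves $A^*$. Suppose that $f\in\C$ and $(a_i,g_i)\in A^*$, that $\gamma=f(g_1,\ldots,g_n)$ has large range, and that $b=f(a_1,\ldots,a_n)\notin A$. Lemma~\ref{LEM:thin} with $\lambda=\aleph_0$ yields $t_1,\ldots,t_{h-1}$ with distinct $\gamma$-values in $Y\sm\{b\}$ such that for each $i$, either $g_i$ is constant on these points, or $a_i\in A$ and $g_i$ maps them injectively into $Y$. All tuples $(a_i,g_i(t_1),\ldots,g_i(t_{h-1}))$ lie in $\rho$, but their image under $f$ does not. This is impossible.

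\emph{Case 3: $A=\emptyset$.} Choose $v_0$ and $u_1,u_2,\ldots$ so that the $q(u_k,v_0)$ are distinct elements of $Y$. Suppose $q(u_1,v)\neq q(u_1,v_0)$ for some $v$. Add to $(u_1,v)$ and $(u_1,v_0)$ another $h-2$ points $(u_k,v_0)$ so that all $h$ values of $q$ are distinct. These values form a bad set, although the points have a repetition in every coordinate. Hence $q$ is constant on the row of $u_1$, and likewise on that of $u_2$, with a different value. By symmetry $q$ is constant on some column. But this column meets both rows.

The first assertion is proved. It implies $\rho=\varphi\inv[\rho_0]$, where $\rho_0=\varphi[\rho]$ is totally reflexive and not full. Choose $\tau$ from Theorem~\ref{THM:ros} with $\pol(\rho_0)\subseteq\pol(\tau)$. All operations with at most two values preserve $\rho_0$, so by Fact~\ref{FAC:interp} all tuples with at most two distinct entries lie in $\tau$. This leaves only central and regular relations of arity at least $3$. Now $\tau$ is pp-definable from $\rho_0$. As it forces no equality of coordinates, equalities can be eliminated from the definition. The same formula then defines $\varphi\inv[\tau]$ from $\rho$, so $\C=\pol(\varphi\inv[\tau])$.
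\end{proof}

We return to the assumption that $\C$ is not listed. Intersecting a relation with its coordinate permutations, we see that every invariant totally reflexive relation of arity at least $3$ is full. The next two proofs use reductions familiar from the proof of Theorem~\ref{THM:ros}.

\begin{lem}\label{LEM:binary}
Every invariant reflexive binary relation is trivial.
\end{lem}
\begin{proof}
First let $\rho$ be such a relation for which any two elements have a common $\rho$-successor. We claim that $X\times\{c\}\subseteq\rho$ for some $c$. The $k$-tuples with a common successor form an invariant relation $\rho_k$, which is totally reflexive if $\rho_{k-1}$ is full. So all $\rho_k$ are full. A common successor $c$ of $F$ and two elements of $Y$ is as claimed, by $\SF$-invariance and reflexivity.

Suppose that there is a nontrivial invariant reflexive symmetric relation, and take one, $\rho$, which is maximal under inclusion. Then $\rho\circ\rho$ is $\rho$ or $X^2$. So $\rho$ is an equivalence relation or, by the claim, central. In both cases $\C$ would be of type (1).

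Now suppose that $\rho$ is maximal among all nontrivial invariant reflexive relations. By the preceding paragraph, $\rho$ is antisymmetric and both $\rho\circ\rho\inv$ and $\rho\inv\circ\rho$ are full. The claim gives elements $0,1$ with $(0,x),(x,1)\in\rho$ for all $x$. Antisymmetry implies $(1,0)\notin\rho\circ\rho$, so $\rho\circ\rho=\rho$. Thus $\rho$ is a bounded partial order, and again $\C$ would be of type (1).
\end{proof}

\begin{prop}\label{PROP:dense}
All finite sets belong to $\D_\C$, and all invariant finitary relations are trivial.
\end{prop}
\begin{proof}
The $h$-tuples whose set of entries lies in $\D_\C$ form an invariant relation containing $Y^h$. It is full for $h=1$, as $\C$ is not of type (1). Inductively it is totally reflexive, hence full, for every $h$. This proves the first statement. In particular, $\M$ maps an injective tuple from $Y$ to every tuple of the same length.

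Let $\rho$ be a nontrivial invariant relation of least arity $h$. Then $h\geq2$, and $\rho$ is not totally reflexive. It forces no equality of coordinates, since otherwise one coordinate could be dropped. So its projections to $h-1$ coordinates are full. Write $\Delta_{ij}=\{\bar x\in X^h:x_i=x_j\}$ for $i\neq j$. By minimality, each $\rho\cap\Delta_{ij}$ is trivial.

\emph{Claim.} If $h-1$ entries of a tuple in $\rho$ are distinct elements of $Y$, then the remaining entry equals one of them.

Suppose that the remaining entry $b$, in position $k$, does not. Then $\rho$ contains all tuples with $b$ in position $k$ and distinct elements of $Y\sm\{b\}$ elsewhere. Let $E$ consist of $F$ and $h$ elements of $Y$, and let $g\in\M$ take every value in $E$ infinitely often on $Z$. Then $\rho$ contains all tuples with $g(b)$ in position $k$ and elements of $E$ elsewhere. We have $g(b)\in E$, because $\rho$ contains no injective tuple from $Y$. So for all $i\neq j$ there is a tuple in $\rho$ whose only repetition is $x_i=x_j$, and thus $\Delta_{ij}\subseteq\rho$. This makes $\rho$ totally reflexive, and the claim follows.

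Call $\{i,j\}$ an \emph{edge} iff $\Delta_{ij}\subseteq\rho$. Every coordinate $k$ lies on an edge. To see this, take a tuple in $\rho$ with distinct elements of $Y$ outside position $k$, use the claim, and apply $\M$. On the other hand some pair $\{k,l\}$ is not an edge, so $\rho\cap\Delta_{kl}\subseteq\Delta_{st}$ for some $\{s,t\}\neq\{k,l\}$. Every edge $\{i,j\}$ then satisfies $\Delta_{ij}\cap\Delta_{kl}\subseteq\Delta_{st}$. If $\{s,t\}$ were disjoint from $\{k,l\}$, it would be the only possible edge, and $k$ would lie on none. So say $s\in\{k,l\}$. The only possible edges are now $\{k,t\}$ and $\{l,t\}$.

Hence $h=3$, and after renumbering $\rho\supseteq\Delta_{12}\cup\Delta_{23}$. The invariant relation
$$
\{(x,y,z):\exists d\ \ (x,d,y),(y,d,z),(x,d,z)\in\rho\}
$$
is totally reflexive, since a repeated entry serves as $d$. By the claim it contains no injective triple from $Y$. This contradicts Lemma~\ref{LEM:TR}.
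\end{proof}

\subsection{Free sets}\label{SEC:free}

\begin{defn}
A set $A\subseteq X$ is \emph{free} for a clone iff every map $A\to X$ extends to a unary function of the clone.
\end{defn}

For our clone $\C$, freeness is inherited by subsets and by images under $\SF$. If $g\in\M$ is injective on $A$ and $g[A]$ is free, then $A$ is free. Finite sets are free by Proposition~\ref{PROP:dense}, because for an injective tuple $\bar a$ the invariant relation $\{g(\bar a):g\in\M\}$ must be full.

\begin{prop}\label{PROP:decode}
All co-large subsets of $Y$ are free.
\end{prop}
\begin{proof}
We have to show $X\in\D_\C$, so suppose not. Since $\C$ is not of type (4), there are $\Gamma\subseteq F$ and $T_0\subseteq Z$ with $\Gamma\cup T_0\notin\D_\C$. Choose them with $\lambda=|T_0|$ minimal, and then with $h=|\Gamma|$ minimal. By Propositions \ref{PROP:Z} and \ref{PROP:dense}, $h\geq1$ and $\lambda$ is infinite. All sets of size less than $\lambda$ lie in $\D_\C$.

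Let $\sigma$ consist of all $h$-tuples except the enumerations of the $h$-element sets $\Gamma'\subseteq F$ with $\Gamma'\cup T_0\notin\D_\C$. This relation is as in (3b). If $B$ is a subset of a moiety and $|B|=\lambda$, then by the choice of $h$,
\begin{equation}\label{EQ:sigma}
(a_1,\ldots,a_h)\in\sigma\quad\text{iff}\quad\{a_1,\ldots,a_h\}\cup B\in\D_\C.\tag{$*$}
\end{equation}
Let $f\in\C$ and $(\bar a_i,g_i)\in\sigma^*$ be such that $\gamma=f(g_1,\ldots,g_n)$ has large range. Take $T$ of size $\lambda$ from Lemma~\ref{LEM:thin}, and let $A_i$ consist of $g_i[T]$ and the entries of $\bar a_i$. Either $|A_i|<\lambda$, or $\bar a_i\in\sigma$ and \eqref{EQ:sigma} applies. So $A_i\in\D_\C$, and hence $f[\prod A_i]\in\D_\C$. Using \eqref{EQ:sigma} with $B=\gamma[T]$ we get $f(\bar a_1,\ldots,\bar a_n)\in\sigma$. Thus $\C\subseteq\pol(\sigma^*)$, a contradiction.
\end{proof}

\begin{lem}\label{LEM:one}
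For every $a\in F$, the set $\{a\}\cup Z$ is free.
\end{lem}
\begin{proof}
Otherwise choose $a\in F$ and $T\subseteq Z$ such that $\{a\}\cup T$ is not free and $\lambda=|T|$ is minimal. Then $\lambda$ is infinite. Put
$$
Q=\{(g(a),g\rest T):g\in\M\}\qquad\text{and}\qquad A=\{g(a):g\in\M,\ |g[T]|=\lambda\}.
$$
The relation $Q$ is invariant, and $a\in A$. If $g\in\M$ and $|g[T]|=\lambda$, then after composing $g$ on the right with an element of $\SF$ we may assume that it maps $T$ injectively into a moiety avoiding $g(a)$. So $g(a)\in Y$ would make $\{a\}\cup T$ free, and we infer $A\subseteq F$. We also see that $(b,w)\in Q$ whenever $b\in A$ and $w$ maps $T$ injectively into a moiety.

Next, $(b,w)\in Q$ for all $b\in X$ and all $w:T\to X$ with fewer than $\lambda$ values. Indeed, some $g\in\M$ maps $Z$ generously onto $Z$. Composing on the right with an element of $\SF$, we obtain $g\in\M$ such that $g\rest T$ has the same kernel as $w$ and has values in $Z\sm\{g(a)\}$. The set $\{g(a)\}\cup g[T]$ is free, by the minimality of $\lambda$ or by Proposition~\ref{PROP:decode}, which gives $(b,w)\in Q$.

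Now let $f\in\C$ and $(a_i,g_i)\in A^*$ be such that $\gamma=f(g_1,\ldots,g_n)$ has large range. Identify the set of size $\lambda$ from Lemma~\ref{LEM:thin} with $T$. Then all $(a_i,g_i\rest T)$ lie in $Q$, and so does $(f(a_1,\ldots,a_n),\gamma\rest T)$. As $\gamma\rest T$ is injective, $f(a_1,\ldots,a_n)\in A$. Hence $\C\subseteq\pol(A^*)$, a contradiction.
\end{proof}

Two or more points of $F$ give no further obstruction, thanks to the operation $q$.

\begin{prop}\label{PROP:free}
All co-large sets are free.
\end{prop}
\begin{proof}
Otherwise take an injective tuple $\bar a=(a_1,\ldots,a_h)$ from $F$, with $h$ minimal, such that $\{a_1,\ldots,a_h\}\cup Z$ is not free. Then $h\geq2$ by Lemma~\ref{LEM:one}, and every co-large set with fewer than $h$ elements in $F$ is free. Consider the invariant relation $Q=\{(g(\bar a),g\rest Z):g\in\M\}$.

\emph{(i) If $(\bar b,w)\in Q$, where $\bar b$ is injective and has an entry in $Y$, then $w$ has small range.} Otherwise the corresponding $g\in\M$ maps $\{a_1,\ldots,a_h\}\cup Z'$ injectively onto a free set, for some large $Z'\subseteq Z$.

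\emph{(ii) $Q$ contains $((c,\ldots,c),w)$ for all $c\in X$ and $w\in X^Z$.} Take distinct $y_1,\ldots,y_{h-1}\in Y\sm Z$. By the minimality of $h$, $Q$ contains $((y_1,\ldots,y_{h-1},b),\id_Z)$ for some $b$. By (i), $b$ is one of the $y_i$. Now use that $\{y_1,\ldots,y_{h-1}\}\cup Z$ is free.

\emph{(iii) $Q$ contains $(\bar b,w)$ for all $\bar b\in X^h$ and all constant $w$.} The pairs $(\bar b,w)\in Q$ with constant $w$ form an invariant relation of arity $h+1$, which is trivial. In view of (ii) it suffices to find such a pair with $\bar b$ injective. Let $g\in\M$ map $\bar a$ injectively into $Y$. By (i), $g[Z]$ is small. Composing on the right with an element of $\SF$, we may assume that $g[Z]$ is a singleton or avoids $F$ and all $g(a_i)$. In the first case we are done. In the second, Proposition~\ref{PROP:decode} allows us to collapse $g[Z]$ while fixing the $g(a_i)$.

Choose $(\bar b,w)\in(X^h\times X^Z)\sm Q$ with $\mu=|w[Z]|$ minimal. Then $2\leq\mu\leq\kappa$. By Lemma~\ref{LEM:q} there is $V'\subseteq X^J$ with $|V'|<\mu$ and $|q[X^I\times V']|\geq\mu+\aleph_0$, namely a singleton if $\mu<\kappa$, and $V$ if $\mu=\kappa$. There are also $u_0\in X^I$ and $v_1,\ldots,v_h\in X^J$ such that the $y_k=q(u_0,v_k)$ are distinct elements of $Y$. Pick $u:Z\to X^I$ and $v:Z\to V'$ such that $w'=q(u,v)$ has the same kernel as $w$ and maps into a moiety avoiding the $y_k$.

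The components of $((u_0,\ldots,u_0),u)$ lie in $Q$ by (ii), and those of $((v_1,\ldots,v_h),v)$ do by the minimality of $\mu$. Applying $q$ gives $((y_1,\ldots,y_h),w')\in Q$. Since $\{y_1,\ldots,y_h\}\cup w'[Z]$ is free, $(\bar b,w)\in Q$ after all.
\end{proof}

\subsection{When all co-large sets are free}

In this section we do not assume $\SF\subseteq\C$. The overall plan follows \cite{PinC}, where the case $F=\emptyset$ is treated, and the case distinction in Step~2 below comes from \cite[Chapter~3]{Pin}.

\begin{prop}\label{PROP:last}
Let $\C$ be a maximal clone supported by $F$ for which all co-large sets are free. Then $\C$ is $\pol(\E)$ or $\pol(\F)$, or it contains $\Oo$.
\end{prop}
\begin{proof}
Suppose that none of the three holds. Let $\M$ be the unary part of $\C$, and let $n$ be the arity of $q$.

\emph{Step 1: $\I_0\subseteq\M$.} Let $w\in\I_0$. By freeness there is $e\in\M\cap\I_0$ which is constant on $F$. After conjugating $e$ by an element of $\SF$, we may assume that each fibre of $e$ meets each fibre of $w$ in a large set. Choose a co-large set which includes $F$ and has a large intersection with each fibre of $e$. Prescribing values there, we find $g\in\M$ which maps each fibre of $e$ generously onto $X$ and satisfies $e\circ g=w$ on $F$.

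For every fibre $P$ of $e$ and every $x\in X$, both $Y\cap P\cap w\inv[x]$ and $Y\cap P\cap(e\circ g)\inv[x]$ are large. Let $\pi\in\SF$ map the first set onto the second, for all $P$ and $x$. Then $e\circ\pi\inv=e$ and
$$
w=e\circ g\circ\pi=e\circ(\pi\inv\circ g\circ\pi)\in\M.
$$

\emph{Step 2: $\M$ contains all generous functions.} Call a set \emph{attained} iff it is the range of some $g\in\M$. Every generous function with that range has the form $g\circ\delta$ with $\delta\in\I_0$, and so belongs to $\M$. If $f\in\C$ is $m$-ary and all projections of $\Gamma\subseteq X^m$ are attained, then so is $f[\Gamma]$: compose $f$ with a generous surjection $X\to\Gamma$. If a co-large set is attained, then by freeness so is every nonempty set of at most the same size.

There are $f\in\C$ and $\alpha_i\in\E$ such that $f(\alpha_1,\ldots,\alpha_m)$ has co-large range. Adding a small set to $(\alpha_1,\ldots,\alpha_m)[X]$, we get a set $\Gamma$ all of whose projections are $X$, and $f[\Gamma]$ is still co-large. So singletons are attained. The same argument for $\F$, keeping the constant coordinates constant, shows that two-element sets are attained.

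Suppose that there is a least $\mu$ with $3\leq\mu\leq\kappa$ such that no co-large set of size at least $\mu$ is attained. If $q$ has co-small image on each hyperplane $\{x\in X^n:x_i=c\}$, then all projections of $q\inv[Z]$ are $X$. The large set $Z\cap q[X^n]$ is then attained, a contradiction. So some hyperplane $H$, say $x_1=c$, has co-large image. By Lemma~\ref{LEM:q} there is $S\subseteq X$ with $|S\cup\{c\}|<\mu$ and $|q[S\times X^{n-1}]|\geq\mu$. Choose $\Gamma\subseteq S\times X^{n-1}$ such that $|q[\Gamma]|=\mu$ and $q[H\cup\Gamma]$ is still co-large. (If $\mu=\kappa$, then of any two disjoint large sets of values one will do.) The first projection of $H\cup\Gamma$ has size less than $\mu$, and the others are $X$. So $q[H\cup\Gamma]$ is attained, again a contradiction. Hence all nonempty sets are attained.

\emph{Step 3: $\M$ contains every $w$ which is constant on a large set $B$.} If $q$ is constant on two columns with different values, then it is constant on no row. So, exchanging $I$ and $J$ if necessary, we may assume that the columns on which $q$ is constant contribute at most one value. The rows inside $U\times X^J$ on which $q$ is constant contribute a small set of values. Therefore there is a large $P\subseteq U\times X^J$ on which $q$ is injective and such that each $p\in P$ has a point $p'$ in its row and a point $p''$ in its column with $q(p')\neq q(p)\neq q(p'')$.

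Join $q(p)$ to $q(p')$ and $q(p'')$, for all $p\in P$. The resulting graph has an orientation of outdegree at most $2$. So each finite subgraph has a vertex of degree at most $4$, and by compactness the graph is $5$-colourable. Shrinking $P$, we may thus assume that $q[P]$ is disjoint from $q[P']$, where $P'=\{p',p'':p\in P\}$. If we split $X$ into four large sets, then each triple $q(p),q(p'),q(p'')$ misses one of them. So we may also assume that $q[P\cup P']$ is co-large.

We may take $B$ co-large. Let $\alpha:X\to X^n$ map $X\sm B$ bijectively onto $P$, and $B$ generously onto $P'$. Each component of $\alpha$ takes all its values on $B$, so it is generous. Hence $q\circ\alpha\in\M$. This function has co-large range, and its kernel refines that of $w$. By freeness, $w\in\M$.

\emph{Step 4: $\M$ contains every $w$ for which $w[B]$ is small for some large $B$.} Split $B$ into large sets $B_1,B_2$. Choose a row and a column on each of which $q$ takes at least $|w[B]|+\aleph_0$ values. Select $|w[B]|$ values from the row, $|w[B]|$ values from the column, and $\kappa$ values from $q[X^n]$, so that the three sets are disjoint and have co-large union. Using them on $B_1$, $B_2$ and $X\sm B$, respectively, define $\alpha:X\to X^n$ which maps $B_1$ into the row and $B_2$ into the column, and for which the kernel of $q\circ\alpha$ refines that of $w$. Each component of $\alpha$ is constant on $B_1$ or on $B_2$. So $q\circ\alpha\in\M$ by Step~3, and $w\in\M$ by freeness.

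Finally, choose disjoint large sets $E_1\subseteq q[U\times X^J]$ and $E_2\subseteq q[X^I\times V]$ with co-large union. Let $\alpha$ map $Z$ into $U\times X^J$ and $X\sm Z$ into $X^I\times V$ in such a way that $q\circ\alpha$ is a bijection onto $E_1\cup E_2$. By Step~4, $q\circ\alpha\in\M$. Its range is free, so $\M=\Oo$, a contradiction.
\end{proof}

\begin{prop}\label{PROP:complete}
Every maximal clone $\C$ supported by $F$ contains $\SF$. If it does not contain $\Oo$, then it is listed in Theorem~\ref{THM:main}.
\end{prop}
\begin{proof}
Each $\pi\in\SF$ is a product of two elements of $\SF$ each of which fixes some moiety pointwise. Indeed, there is a moiety $B$ with $B\cup\pi[B]$ co-large, and $\pi\rest B$ extends to some $\pi_1\in\SF$ which fixes a moiety pointwise; then $\pi_1\inv\circ\pi$ fixes $B$ pointwise.

Suppose $\SF\nsubseteq\C$. Then some permutation $\pi\notin\C$ is the identity on $F\cup B$ for a moiety $B$, and $\cl{\C\cup\{\pi\}}=\OO$. As $\C$ is supported by $F$, the occurrences of $\pi$ in a term can be moved inwards to the variables. So every $g\in\Oo$ has the form $f(\pi^{k_1},\ldots,\pi^{k_m})$ with $f\in\C$, and it agrees with $f(x,\ldots,x)$ on $F\cup B$. Thus $F\cup B$ is free, and by conjugation so are all co-large sets. By Proposition~\ref{PROP:last}, $\C$ contains $\Sy$, a contradiction.

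The second statement now follows from Propositions \ref{PROP:free} and \ref{PROP:last}.
\end{proof}

\subsection{The listed clones are maximal}

\begin{prop}\label{PROP:max}
All clones in Theorem~\ref{THM:main} are maximal.
\end{prop}

For a clone $\C$ of one of the types (1)--(4), let $k\notin\C$ be $n$-ary and put $\HH=\cl{\C\cup\{k\}}$. We show $\HH=\OO$. Say that $\HH$ \emph{covers} $A\subseteq X$ iff it contains all operations with range in $A$. If $\HH$ covers $A_1,\ldots,A_m$ and $f\in\HH$, then it covers $f[A_1\times\cdots\times A_m]$.

\subsubsection*{Subsets}

If $\C=\pol(A)$, then $k$ and the constants from $A$ give a constant $b\notin A$. For $f\in\OO$ let $f'(\bar x,y)$ be $f(\bar x)$ if $y=b$, and $y$ otherwise. Then $f'\in\C$ and $f(\bar x)=f'(\bar x,b)$.

Each binary relation $\rho$ in (1) either relates no two distinct elements of $Y$ or contains $Y^2$. We treat these cases separately.

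\subsubsection*{Binary relations which relate no distinct elements of $Y$}

Call $P\subseteq X^m$ \emph{independent} iff no two distinct points of $P$ are related in all coordinates. Every map $P\to X$ then extends to an operation in $\C$. For an equivalence relation, extend it constantly on classes. For a central relation, use a central element outside $P$. For an order, send the points strictly above an element of $P$ to the top, and the other points outside $P$ to the bottom.

Choose $(a_i,b_i)\in\rho$ such that $a=k(a_1,\ldots,a_n)$ and $b=k(b_1,\ldots,b_n)$ satisfy $(a,b)\notin\rho$. Let $B\subseteq X$, and assume that $B$ is upward closed if $\rho$ is an order. The functions with value $b_i$ on $B$ and $a_i$ elsewhere lie in $\C$. So $\HH$ contains the function $\chi_B$ with value $b$ on $B$ and $a$ elsewhere. For symmetric $\rho$ we use the sets $B=\{z\}$, and for an order the sets $\{x:x\geq z\}$ and $\{x:x\nleq z\}$, where $z\in F$. Of two distinct related elements, one lies in $F$. Hence these finitely many $\chi_B$ and $\id$ form an injection $e:X\to X^m$ with independent range. The powers of $e[X]$ are independent too, so every operation has the form $f'(e(x_1),\ldots,e(x_l))$ with $f'\in\C$.

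\subsubsection*{Binary relations containing $Y^2$, and type (2)}

Here $\C=\pol(\rho)$ with $\rho=\psi\inv[\tau]$, where $\psi$ maps $X$ onto a finite set $E$, and $\tau$ is the equality or a central or regular relation of arity $h\geq2$. Identify $E$ with a set of representatives, so that $\psi\in\C$. The clone $\HH$ covers every $B$ with $B^h\subseteq\rho$. This includes each fibre of $\psi$ and the set of entries of each tuple in $\rho$. Applying $k$ and then $\psi$, we see that it covers the set $\Gamma\subseteq E$ of entries of some tuple outside $\tau$.

The restrictions to $E$ of those operations of $\HH$ which preserve $E$ form a clone. It contains all $\Gamma$-valued operations. It also contains every $t\in\pol(\tau)$, as $t(\psi(x_1),\ldots,\psi(x_m))\in\C$. So it is the full clone on $E$: this is clear if $\tau$ is the equality, and follows from Fact~\ref{FAC:interp} and Theorem~\ref{THM:ros} otherwise. Since $|\Gamma|\geq2$, we conclude that $\HH$ covers $E$.

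Let $s(x,(x_e)_{e\in E})$ be $x_{\psi(x)}$ if $\psi(x_{\psi(x)})=\psi(x)$, and $x$ otherwise. Its value always lies in the same fibre as $x$, so $s\in\C$. For $f\in\OO$ and $e\in E$, let $f_e$ agree with $f$ where $\psi\circ f=e$ and have value $e$ elsewhere. Then $f=s(\psi\circ f,(f_e)_{e\in E})\in\HH$.

\subsubsection*{Type (3a)}

Write $A=\sigma$. The clone $\C$ contains all operations of small range. It also contains every operation whose value lies in $A$ as soon as one argument does. In particular, every map $(X\sm A)^m\to X$ extends to a member of $\C$.

Choose $(a_i,g_i)\in A^*$ such that $k(a_1,\ldots,a_n)\notin A$ and $\gamma=k(g_1,\ldots,g_n)$ has large range. Take $t:X\sm A\to X$ such that $\gamma\circ t$ is injective and avoids $A$. The function $u_i$ which is $a_i$ on $A$ and $g_i\circ t$ elsewhere lies in $\C$. So $u=k(u_1,\ldots,u_n)\in\HH$ maps $X$ into $X\sm A$ and is injective on $X\sm A$. Let $v:X\to X\sm A$ have finite range and separate each point of $A$ from all other points. Then $(u,v)$ is an injection of $X$ into $(X\sm A)^2$, and $\HH=\OO$ follows.

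\subsubsection*{Type (3b)}

Call the sets enumerated by tuples outside $\sigma$ \emph{bad}. The clone $\HH$ covers all small sets and all sets without a bad subset. Choose $(\bar a_i,g_i)\in\sigma^*$ which $k$ maps outside $\sigma^*$, and take $T$ from Lemma~\ref{LEM:thin} for $\gamma=k(g_1,\ldots,g_n)$ and $\lambda=\kappa$. The set consisting of $g_i[T]$ and the entries of $\bar a_i$ is small or has no bad subset. Therefore $\HH$ covers $\Gamma\cup B$ for some bad set $\Gamma$ and some moiety $B$. It remains to find $s\in\C$ which maps a power of $\Gamma\cup B$ onto $X$.

Fix $b\in B$ and a bijection $Y\to B$. Let $c_1,\ldots,c_m$ be all extensions of this bijection to $X$ which map $F$ into $\Gamma\cup\{b\}$. Then $c=(c_1,\ldots,c_m)$ is injective. Put $s(c(x))=x$, and let $s$ have value $b$ outside $c[X]$.

To see that $s\in\C$, let $(\bar d_j,w_j)\in\sigma^*$ be such that $s(w_1,\ldots,w_m)$ has large range. Then all $w_j$ have large range, so all $\bar d_j$ lie in $\sigma$. If $\bar d=s(\bar d_1,\ldots,\bar d_m)$ enumerated a bad set, then $\bar d_j=c_j(\bar d)$ for all $j$. But some $c_j$ maps that bad set onto $\Gamma$, which would give $\bar d_j\notin\sigma$. So $\bar d\in\sigma$.

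\subsubsection*{Type (4)}

The clone $\HH$ covers all members of $\D$, and hence some $B\notin\D$. This set is co-small. Let $s$ map $B^2$ bijectively onto $X$ and be constant elsewhere. Given $A_1,A_2\in\D$, pick $b\in B\sm A_1$. Then $s[A_1\times A_2]$ contains at most one element of the large set $s[\{b\}\times B]$, so it is co-large. Thus $s\in\C$, and $\HH$ covers $X$.

\subsubsection*{Type (5)}

For regular $\kappa$ this is part of Theorem~\ref{THM:old}. The following argument works for all $\kappa$.

Let $p$ map $Z^2$ bijectively onto $X$ and be injective on $X^2\sm Z^2$. It preserves each $\A_\mu$: if $\beta_1,\beta_2$ have exceptional sets $E_1,E_2$, then $p[E_1\times E_2]$ is an exceptional set for $p(\beta_1,\beta_2)$. Next, take a surjection $s:X\sm Z\to X$. Let $p'(x,y)$ be $s(x)$ if $x\notin Z$, be $s(y)$ if $x\in Z$ and $y\notin Z$, and be $p(x,y)$ on $Z^2$. Then $p'$ preserves $\E$ and $\F$.

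So each $\pol(\G)$ in (5) contains $\Sy$ and an operation which is injective on $Z^2$. It therefore lies in a maximal clone $\C$ with $\Oo\nsubseteq\C$. By Proposition~\ref{PROP:complete} for empty support, $\C$ is of type (4) or (5). We show $\C=\pol(\G)$.

If $\G=\A_\mu$, then $\C$ contains $p$, which excludes type (4). It also contains all unary injections, which excludes $\pol(\E)$ and $\pol(\F)$. If $\G$ is $\E$ or $\F$, then $\C$ contains $\I_0$, which excludes type (4) and all $\pol(\A_\mu)$.

Of the clones in (5), exactly $\pol(\A_1)$ and $\pol(\E)$ contain no constants; the others contain them all. For any $g\in\Oo$ and $c\in X$, both $\A_1$ and $\E$ are preserved by the operation which is $g(x)$ for $y=c$, and $y$ otherwise. Together with the constants, these operations generate $\Oo$. Hence $\C$ contains the constants iff $\pol(\G)$ does. It only remains to show that $\pol(\A_\theta)$ and $\pol(\A_\kappa)$ are incomparable for singular $\kappa$.

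Partition $X$ into sets $X_j$ of size $\kappa_j$, pick distinct $c_j\in X$, and let $r$ have value $c_j$ on $X_j$, $j<\theta$. This staircase has small range, so it preserves $\A_\kappa$, but it does not preserve $\A_\theta$. For the other direction, let $g_j$ map $X_j$ into itself with $\kappa_j$ fibres of size $\kappa_j$, and be the identity elsewhere. Let $f(x,y)$ be $g_j(x)$ if $y=c_j$ for some $j$, and $y$ otherwise. Then $f(\id,r)$ is not $\kappa$-tame, so $f\notin\pol(\A_\kappa)$.

Suppose that $\alpha,\beta\in\A_\theta$ and $f(\alpha,\beta)\notin\A_\theta$. By Lemma~\ref{LEM:canon}, $f(\alpha,\beta)$ is a staircase on a large set on which each of $\alpha,\beta$ is constant or injective. If $\beta$ is injective there, then $f(\alpha,\beta)$ differs from it in at most $\theta$ points. If $\beta$ is constant, then $f(\alpha,\beta)$ is constant or all its fibres have size at most some fixed $\kappa_j$. In no case is it a staircase. So $f\in\pol(\A_\theta)$.

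This proves Proposition~\ref{PROP:max}, and with it Theorem~\ref{THM:main}.\qed

\section{The proof of Theorem \ref{THM:limit}}\label{SEC:limit}

Let $X=\kappa$ be a singular strong limit cardinal. A \emph{$\lambda$-rectangle} in $X^n$ is a set $U\times V$, where $U\subseteq X^I$ and $V\subseteq X^J$ have size $\lambda$ and $I,J$ partition the coordinates. Let $\Q$ consist of those $f\in\OO$ which, for some $\lambda<\kappa$, are injective on no $\lambda$-rectangle; compare \cite{DR}. The two lemmas below show that $\Q$ is the largest proper clone above $\Oo$, which proves the theorem.

\begin{lem}
$\Q$ is a proper clone containing $\Oo$.
\end{lem}
\begin{proof}
Only closure under composition needs proof. Let the infinite cardinal $\mu<\kappa$ witness $f,g_1,\ldots,g_n\in\Q$, and put $\lambda=\beth_3(\mu)^+<\kappa$. Suppose that $f(g_1,\ldots,g_n)$ is injective on a $\lambda$-rectangle $\{(u_\xi,v_\eta):\xi,\eta<\lambda\}$. Write $g_i(\xi,\eta)$ for $g_i(u_\xi,v_\eta)$. Colour each quadruple $\xi_1<\xi_2<\eta_1<\eta_2$ by recording, for every $i$, the equalities among the four values $g_i(\xi_a,\eta_b)$. The Erd\H{o}s--Rado theorem \cite{ER} states $\lambda\to(\mu^+)^4_\mu$. So there is a homogeneous set $H_1\cup H_2$, where $H_1<H_2$ and both sets have order type $\mu$.

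No $g_i$ is injective on $H_1\times H_2$. Suppose $g_i(\xi,\eta)=g_i(\xi',\eta')$ there, with $\xi<\xi'$. For all $\xi_1<\xi_2<\xi_3$ in $H_1$, homogeneity gives $g_i(\xi_1,\eta)=g_i(\xi_3,\eta')=g_i(\xi_2,\eta)$. By homogeneity again, $g_i$ depends only on its second argument on $H_1\times H_2$. Symmetrically, a coincidence with $\eta\neq\eta'$ makes it depend only on the first. Hence $(g_1,\ldots,g_n)$ maps $H_1\times H_2$ onto a $\mu$-rectangle on which $f$ is injective, a contradiction.
\end{proof}

\begin{lem}
If $f\notin\Q$, then $\HH=\cl{\Oo\cup\{f\}}$ equals $\OO$.
\end{lem}
\begin{proof}
For one fixed partition of the variables, $f$ is injective on $\kappa_j$-rectangles $U_j\times V_j$ for all $j<\theta$. Deleting fewer than $\kappa_j$ elements from each $U_j$, we make the sets $f[U_j\times V_j]$ pairwise disjoint. Let $u_j:X\to U_j$ and $v_j:X\to V_j$ be injective on $\kappa_j$, and let $r(x)$ be the least $j$ with $x<\kappa_j$.

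If a binary operation of $\HH$ is injective on $P\subseteq X^2$, then every map $P\to X$ extends to a member of $\HH$. This applies to $P=\theta\times\theta$, by means of $f(u_0(x),v_0(y))$. Consequently the injection
$$
(x,j)\mapsto f(u_{r(x)}(x),v_{r(x)}(j))
$$
on $X\times\theta$ extends to a member of $\HH$, and then so does every map on $X\times\theta$. Moreover, $m(x,y)=\max(r(x),r(y))$ lies in $\HH$. Therefore $\HH$ contains
$$
(x,y)\mapsto f(u_{m(x,y)}(x),v_{m(x,y)}(y)).
$$
The value of this operation determines $m(x,y)$, and then $x$ and $y$. So it is a binary injection, and $\HH=\OO$.
\end{proof}

\end{document}
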